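# Maxton: Bayes-Optimal Reconstruction of Short-Lived Particles in Three Passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce Maxton, a training scheme under which iterative jet assignment attains the highest full-event efficiency that the measured jets allow. Each candidate is labelled by whether the later reconstruction steps complete it to the true event. For fully hadronic $t\bar t$ decays with $n$ jets, inference takes three network passes and $O(n^2)$ scores, as in Pairton. We bound the distance to the optimal efficiency by the excess training objective, with constants independent of $n$, and prove a finite-sample bound with the optimal rate. In contrast, Pairton, HyPER, and the nine-pass incidence transformer, which leads the benchmark, can miss the optimum even when perfectly trained. With conventional fixed labels and pairwise outputs, guaranteeing the optimum requires order $n^4$ passes. The results are analytic, and we report no benchmark measurement.

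## I. Introduction

Top quarks produced at the Large Hadron Collider decay long before they reach a detector. Measuring their properties therefore requires deciding which observed jets came from which parent. This is particularly difficult in the all-hadronic channel,

$$t\bar t\to W^+b\,W^-\bar b\to q_1\bar q_1'b\,q_2\bar q_2'\bar b .$$

After identifying the two tops and the two daughters of each $W$ boson, an event with $n$ jets admits

$$N=\frac{n!}{8\,(n-6)!}$$

assignments. For eight jets, $N=2520$.

Pairton [1] avoids enumerating them by choosing one $W$ boson, then the other, and then the $b$-jets. Each step is trained to recognise candidates that are likely to be true. However, the most probable $W$ boson need not belong to the most probable event, and more data or a larger network cannot remove this mismatch.

In this paper, we remove it without adding inference passes. The resulting method, Maxton, converges to the efficiency of the best possible reconstruction rule. We also prove that the leading methods lack this property. The improvement we establish is thus in attainable efficiency and in the cost of guaranteeing it. Its size on simulated samples remains to be measured.

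## II. Current Approaches

Likelihood fits [2] and permutation classifiers [3] score complete assignments. With exact scores this is optimal, at a cost proportional to $N$. SPANet [4] and Topograph [5] instead score parts of the event.

HyPER [6] classifies jet pairs and triplets and then selects two disjoint triplets. It reconstructs 67.0% of the fully matched events in its public dataset.

Pairton [1] predicts masked adjacency matrices in three passes and reaches 69.44% on that dataset. Its authors describe their greedy decoder as an approximation to the most probable assignment and leave search methods open.

The incidence transformer [7] holds the best result known to us, 69.76%, which rises to 70.0% with additional simulated events. Its first pass scores all $N/9$ pairs of disjoint triplets. Eight further passes re-rank a shortlist of eight assignments.

Our labels adapt an idea from machine learning. The filter tree [8] trains each binary decision in a tree on the examples that the decisions below it classify correctly, and bounds the total regret by the binary regrets. Backward training also underlies policy search by dynamic programming [9].

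The closest work is that of Zhuo et al. [10], who use the same recursive labels for retrieval trees. They prove optimality at an exact population fixed point, assuming sufficient capacity and positive training weight on every node, and note that their practical loss does not meet the latter condition. Our guarantees cover imperfect networks and finite samples, allow several decoding orders to reach the same event, and need only four network evaluations per training event.

Our general lower bound is related to the output-dimension bounds of Ramaswamy and Agarwal [11] and the next-token decoding bounds of Trauger and Tewari [12].

## III. Method

Let $x$ denote the measured features of a fully reconstructible event, $Y$ its true assignment, and $p(y)=\mathbb P(Y=y\mid x)$. We usually suppress the dependence on $x$. The full-event efficiency of a rule $\hat y(x)$ obeys

$$\varepsilon=\mathbb E\,p(\hat y)\;\le\;\varepsilon^*:=\mathbb E\max_y p(y).\tag{1}$$

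No method using the same features can exceed $\varepsilon^*$. We call a rule that attains it Bayes-optimal.

### Partial Assignments

We write $(ij;k)$ for a top quark with $W$ jets $i,j$ and $b$-jet $k$. Reconstruction moves through *states* at levels 0 to 3,

$$\emptyset\;\to\;\{W\}\;\to\;\{W,W'\}\;\to\;y .$$

If $s\to s'$ is one such step, $s'$ is a *child* of $s$. We write $s\preceq y$ if the assignment $y$ contains $s$, and set

$$\mu(s)=\sum_{y\succeq s}p(y).$$

In training, the visible states are $S_0=\emptyset$, a uniformly chosen true $W$ boson $S_1$, both true $W$ bosons $S_2$, and $S_3=Y$. For a state $s$ at level $k$, this gives

$$\mathbb P(S_k=s\mid x,Y)=w(s)\,\mathbf 1[s\preceq Y],\tag{2}$$

where $w=1/2$ at level 1 and $w=1$ otherwise.

### Completion Labels

One network pass at $s$ returns a score $f(s,s')\in[0,1]$ for every child. Let $\pi(s)$ be the highest-scoring child, with a fixed rule for ties. Repeating $\pi$ leads to a complete assignment $c(s)$:

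$$c(y)=y,\qquad c(s)=c(\pi(s)).$$

Maxton returns $\hat y=c(\emptyset)$.

The conventional label of a candidate $s'$ is $\mathbf 1[s'\preceq Y]$. We replace it by

$$Z(s')=\mathbf 1[c(s')=Y].\tag{3}$$

A true $W$ boson is therefore a positive example only if the remaining steps, started from it, recover the whole event. With the labels held fixed, step $k$ minimises

$$\mathcal L_k=\mathbb E\sum_{s':\,S_{k-1}\to s'}\big(f(S_{k-1},s')-Z(s')\big)^2 .\tag{4}$$

By Eq. (2), the conditional mean of the label given $x$ and $S_{k-1}=s$ is

$$Q(s,s')=\frac{p(c(s'))}{\mu(s)} .\tag{5}$$

The excess of $\mathcal L_k$ over its unrestricted minimum is consequently

$$\Delta_k=\mathbb E\,\big\|f(S_{k-1},\cdot)-Q(S_{k-1},\cdot)\big\|^2,\tag{6}$$

where the norm is Euclidean. If the later steps are optimal, $Q$ equals

$$Q^*(s,s')=\frac{\max_{y\succeq s'}p(y)}{\mu(s)} .\tag{7}$$

Conventional labels give the same expression with a sum in place of the maximum.

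### Model Architecture and Training

Any backbone that accepts the visible state can be used, including the pairformer of Ref. [1]. The first two steps use pairwise heads. The third scores the $(n-4)(n-5)$ ordered choices $(b,b')$ jointly, for example as $g\big(h(W,b)+h(W',b')\big)$ with learned maps $g$ and $h$.

The steps are trained in the order 3, 2, 1, each being frozen before the next is fitted. Using separate weights triples the parameter count but leaves the number of inference passes unchanged.

A candidate incompatible with $Y$ has label zero automatically. All labels and losses of an event thus follow from evaluations at four states: $\emptyset$, each true $W$ boson, and their pair. Appendix D gives the algorithm.

## IV. Results

### Reconstruction Performance and Statistical Convergence

Our first result holds for any distribution of events and any network, however it was trained.

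**Theorem 1.** *The efficiency of Maxton satisfies*

$$\varepsilon\;\ge\;\varepsilon^*-\sum_{k=1}^{3}\sqrt{2\Delta_k}.\tag{8}$$

*In particular, minimising $\mathcal L_3$, $\mathcal L_2$, and $\mathcal L_1$ in turn over all score functions gives a Bayes-optimal rule.*

The proof is in Appendix A, which also shows that equality can occur. No factor of $n$ or $N$ appears. There is also no penalty for training only on correct partial assignments. If binary cross-entropy is used in Eq. (4), the bound holds with $2\Delta_k$ replaced by the excess cross-entropy.

Since $Q(\emptyset,\pi(\emptyset))=p(\hat y)$, the largest first-pass score estimates the probability that the final answer is correct, with mean squared error at most $\Delta_1$. An analysis can therefore reject ambiguous events after one pass.

The targets in Eq. (6) depend on the later networks and can inherit their irregularities. The next result shows that the models only need to approximate the fixed function $Q^*$.

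Let $\mathcal F_k$ be a finite class of score functions for step $k$, such as networks with finite-precision weights. We require $\|f(s,\cdot)\|^2\le2$, which can be enforced by a rescaling that changes no decision. Define the model complexity and approximation error by

$$H=\sum_{k=1}^3\ln|\mathcal F_k|,\qquad A^2=\max_k\min_{f\in\mathcal F_k}\mathbb E\,\big\|(f-Q^*)(S_{k-1},\cdot)\big\|^2 .$$

**Theorem 2.** *Minimise the empirical versions of $\mathcal L_3,\mathcal L_2,\mathcal L_1$ in turn over these classes, using the same $M$ independent events. With probability at least $1-\delta$,*

$$\varepsilon^*-\varepsilon\;\le\;56A+300\sqrt{\frac{H+\ln(6/\delta)}{M}} .\tag{9}$$

*Conversely, for all integers $1\le d\le M$, there are classes with $H=d\ln2$ such that every learning method has expected deficit at least $0.1\sqrt{d/M}$ on some distribution with $A=0$.*

The rate $\sqrt{H/M}$ is therefore optimal in the worst case, even among methods that score all $N$ assignments. The multiplicity enters only through $A$ and $H$. The constants are too large to predict efficiencies at present sample sizes. Appendix B contains the proof.

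### Comparison with Current Approaches

To separate a method's limitations from those of its training, we give it *ideal* outputs, meaning exact minimisers of its population loss. Decoders are deterministic and depend on the posterior only through these outputs.

**Theorem 3.** *There are distributions of events with the efficiencies in Table I.*

| | Ideal method | Passes | Jets | Its efficiency | Ideal Maxton |
|---|---|---|---|---|---|
| (a) | Pairton with its published decoder | 3 or 4 | 6 | arbitrarily near 0 | arbitrarily near 1 |
| (b) | Any decoder of HyPER or three-step Pairton outputs | any | 8 | 0 | 1/2 |
| (c) | Incidence transformer shortlist, with any re-ranker | 9 | 6 | at most 1/27 | 1/9 |

*Table I. Efficiencies on the posteriors constructed in Appendix C. These are not benchmark values.*

Row (b) shows that beam search cannot repair three-step Pairton. Its last step learns the two $b$-jet distributions separately, and these do not determine their joint distribution. Row (c) applies to any shortlist of eight assignments selected from the joint distribution of the two jet triplets and the probabilities of individual tops $(ij;k)$. These quantities determine the expected first-pass assignment losses of Ref. [7].

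For Pairton, the deficit also occurs in a standard kinematic model. Consider six massless jets, two of them $b$-tagged, with

$$p(y)\propto\tau^{\nu(y)}e^{-\chi^2(y)/2},\qquad
\chi^2(y)=\sum_{(ij;k)\in y}\left[\frac{(m_{ij}-80.4)^2}{10^2}+\frac{(m_{ijk}-172.5)^2}{20^2}\right].\tag{10}$$

Masses are in GeV, $\nu(y)$ counts tagged jets assigned to $W$ bosons, and $0<\tau\le0.005$ is a mistagging penalty.

**Theorem 4.** *If such events have positive density throughout the acceptance, ideal Pairton has strictly lower efficiency than ideal Maxton. This holds for both the three-step and four-step variants, with or without the self-loop terms in their decoder.*

Appendix C gives an explicit event on which Pairton's success probability is below 57% of Maxton's.

### Role of the Labels

Finally, we ask whether another fixed choice of labels, masks, or search could provide the same guarantee. Call an output *fixed-label* if its ideal value is

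$$\mathbb E[\phi(Y)\mid x,\,Y\in E].$$

The function $\phi$ and the non-empty set $E$ may depend on $x$ and on earlier outputs for that event, but not otherwise on $p$. This includes edge and hyperedge probabilities under any of the masks above, as well as re-ranking probabilities.

**Theorem 5.** *A decoder that finds a most probable assignment for every posterior needs at least $N-1$ fixed-label outputs in the worst case.*

Pairton's two symmetric matrices contain $n(n+1)$ entries. Any fixed-label method of this output size therefore needs order $n^4$ passes, as quantified in Table II. Maxton avoids the bound because its labels acquire information about $p$ from the steps already trained.

| Jets | Fixed labels: minimum outputs | Minimum passes at $n(n+1)$ outputs each | Maxton: total outputs | Maxton: passes |
|---|---|---|---|---|
| 6 | 89 | 3 | 23 | 3 |
| 7 | 629 | 12 | 37 | 3 |
| 8 | 2519 | 35 | 55 | 3 |
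| 10 | 18899 | 172 | 103 | 3 |

*Table II. Cost of guaranteeing Bayes-optimality with ideal outputs. Maxton uses $\binom n2+\binom{n-2}2+(n-4)(n-5)$ scores.*

## V. Conclusion

We have shown that three greedy passes suffice for Bayes-optimal $t\bar t$ reconstruction when each step is trained on the success of its completion. The guarantee is stable under imperfect training and has the optimal worst-case sample dependence. Pairton, HyPER, and eight-candidate re-ranking can each retain a deficit with unlimited data.

Theorem 1 extends to any fixed topology with $J$ assigned jets, using $\lceil J/2\rceil$ passes of at most $n^2$ scores. Four hadronic tops require six passes, although twelve jets already admit 1,247,400 assignments.

We have not trained Maxton and do not claim a measured efficiency above the 70.0% of Ref. [7]. The saturation reported there may mean that little room remains on that benchmark. Our results concern full-event efficiency, whose optimum can differ from those for individual tops or $W$ bosons, and they do not guarantee that gradient descent minimises the losses. Measuring the gain, particularly at high multiplicity, is the natural next step.

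## Appendix A: Connection between Completion Loss and Efficiency

We prove Theorem 1 by a telescoping argument of the kind used in Refs. [8, 9].

Fix $x$. For $\mu(s)>0$, let $e(s)=\|f(s,\cdot)-Q(s,\cdot)\|$. Every child $a\ne\pi(s)$ has $f(s,a)\le f(s,\pi(s))$, so

$$Q(s,a)-Q(s,\pi(s))\le (Q-f)(s,a)+(f-Q)(s,\pi(s))\le\sqrt2\,e(s).\tag{A1}$$

The outer inequality also holds for $a=\pi(s)$.

Let $y^*$ maximise $p$. Draw $T_0\to\dots\to T_3=y^*$ from the masking process as if $y^*$ were the truth. All these states have $\mu>0$. Using Eq. (5) and $c(s)=c(\pi(s))$,

$$
\begin{aligned}
p(y^*)-p(\hat y)
&=\sum_k\big[p(c(T_k))-p(c(T_{k-1}))\big]\\
&=\sum_k\mu(T_{k-1})\big[Q(T_{k-1},T_k)-Q(T_{k-1},\pi(T_{k-1}))\big]\\
&\le\sqrt2\sum_k\mu(T_{k-1})\,e(T_{k-1}).
\end{aligned}\tag{A2}
$$

Now average over the chain. By Eq. (2), the weights $w(s)$ of the states $s\preceq y^*$ at level $k-1$ sum to one. Cauchy–Schwarz and $\mu\le1$ give

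$$\sum_{s\preceq y^*}w(s)\mu(s)e(s)\le\Big[\sum_s w(s)\mu(s)e(s)^2\Big]^{1/2},\tag{A3}$$

where both sums are restricted to that level.

Equation (2) also gives $\mathbb P(S_{k-1}=s\mid x)=w(s)\mu(s)$. The expectation over $x$ of the bracket in Eq. (A3) is therefore $\Delta_k$. Jensen's inequality yields Eq. (8). Since the labels of a step depend only on later steps, backward minimisation makes all three $\Delta_k$ zero. ∎

For binary cross-entropy, the excess loss of an entry is the Bernoulli divergence $\mathrm{kl}(Q,f)$. Pinsker's inequality, $\mathrm{kl}(Q,f)\ge2(Q-f)^2$, gives the stated variant.

To obtain equality in Eq. (8), take two assignments with the same $W$ bosons and probabilities $1/2\pm\gamma$. Let step 3 score both as $1/2$, score all others as zero, and break the tie wrongly. Let steps 1 and 2 be exact. The deficit is $2\gamma$, while $\Delta_3=2\gamma^2$.

## Appendix B: Finite Training Samples

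We prove Theorem 2 in three parts.

**Estimation at one step.** Fix the later networks. At most two children have $Z=1$, so $Z$, $Q$, and $f$ are non-negative vectors of squared norm at most 2. Any two of them are at distance at most 2. The variable

$$\xi=\|f-Z\|^2-\|Q-Z\|^2=\langle f-Q,\;f+Q-2Z\rangle$$

has mean $D(f)=\mathbb E\|f-Q\|^2$. It satisfies $|\xi-\mathbb E\xi|\le8$ and $\mathbb E\xi^2\le16D(f)$.

By Bernstein's inequality, its sample mean obeys

$$|\bar\xi-D(f)|\le\sqrt{\frac{32D(f)u}{M}}+\frac{16u}{3M}\le\frac{D(f)}2+\frac{64u}{3M}\tag{B1}$$

with probability at least $1-2e^{-u}$.

Take $u=H+\ln(6/\delta)$. A union bound makes Eq. (B1) valid for all three steps and all $e^H$ combinations of networks, with probability at least $1-\delta$. This permits reuse of the sample. Comparing the empirical minimiser with any $f\in\mathcal F_k$ gives

$$\Delta_k\le3D(f)+86u/M .$$

Define

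$$B_k^2=\mathbb E\|(Q^*-Q)(S_{k-1},\cdot)\|^2,\qquad \eta=\sqrt6A+\sqrt{172u/M}.$$

The best approximation to $Q^*$ has $\sqrt{D(f)}\le A+B_k$. Hence

$$\sqrt{2\Delta_k}\le\sqrt6\,B_k+\eta.\tag{B2}$$

**Propagation between steps.** Define the conditional deficit

$$R(s)=\frac{\max_{y\succeq s}p(y)-p(c(s))}{\mu(s)},\qquad \rho_k^2=\mathbb E\,R(S_k)^2,$$

with $R(s)=0$ when $\mu(s)=0$. Then $\rho_3=0$ and $\varepsilon^*-\varepsilon\le\rho_0$.

Let $a$ maximise $Q^*(s,\cdot)$. By Eq. (A1),

$$R(s)=Q^*(s,a)-Q(s,\pi(s))\le\|(Q^*-Q)(s,\cdot)\|+\sqrt2\,e(s).$$

Minkowski's inequality and Eq. (B2) give

$$\rho_{k-1}\le(1+\sqrt6)B_k+\eta.\tag{B3}$$

Next, $(Q^*-Q)(s,s')=R(s')\mu(s')/\mu(s)$ and $\mu(s')\le\mu(s)$. Therefore

$$B_k^2\le\mathbb E\sum_{s'\text{ at level }k}\Big(\sum_{s:\,s\to s'}w(s)\Big)\mu(s')R(s')^2.$$

The sum in parentheses equals $2w(s')$ at level 1 and $w(s')$ at levels 2 and 3. Thus $B_3=0$, $B_2\le\rho_2$, and $B_1\le\sqrt2\rho_1$. Equation (B3) now yields

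$$\rho_2\le\eta,\qquad \rho_1\le(2+\sqrt6)\eta,\qquad
\rho_0\le\big[1+\sqrt2(1+\sqrt6)(2+\sqrt6)\big]\eta\le22.8\,\eta .$$

This proves Eq. (9).

**Optimality of the rate.** We use Assouad's standard construction [13]. Let $x$ be uniform on $d$ events, and let $y_\pm$ differ only by exchange of the $b$-jets. For $\sigma\in\{\pm1\}^d$, set

$$p(y_\pm\mid x)=\frac{1\pm\gamma\sigma_x}{2},\qquad \gamma=\sqrt{\frac d{6M}}<\frac12 .$$

At steps 1 and 2, $Q^*$ does not depend on $\sigma$. At step 3 it has $2^d$ possible forms. Taking these functions as the classes gives $A=0$ and $H=d\ln2$.

The training-sample distributions for two sign vectors differing in one entry have divergence

$$\frac Md\,\gamma\ln\frac{1+\gamma}{1-\gamma}\le\frac{3M\gamma^2}{d}=\frac12 .$$

By Pinsker's inequality, their total variation distance is at most $1/2$. Averaged over $\sigma$, any learner therefore misses the more probable assignment at each $x$ with probability at least $1/4$. Each miss costs at least $\gamma$. For some $\sigma$, the expected deficit is at least $\gamma/4>0.1\sqrt{d/M}$. ∎

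## Appendix C: Limits of Fixed Labels

Let $P_{ij}$ be the probability that $\{i,j\}$ is a true $W$ boson, and let $U_i=\sum_{j\ne i}P_{ij}$. Pairton's ideal self-loop probability is $1-U_i$. Its Algorithm 1 [1] thus chooses the first $W$ boson by maximising

$$g_{ij}=\operatorname{logit}P_{ij}+\operatorname{logit}U_i+\operatorname{logit}U_j .\tag{C1}$$

### Constructed Posteriors (Theorem 3)

In each construction the posterior is independent of $x$. Maxton's entry in Table I is $\max_y p(y)$, by Theorem 1.

**(a)** Give $(12;5)(34;6)$ probability $1-\gamma$ and $(13;2)(56;4)$ probability $\gamma$, where $0<\gamma<1/2$. Mix this distribution with a fraction $\lambda$ of the uniform distribution, so that all logits are finite.

Then $1-U_1=1-U_3=\lambda/3$. As $\lambda\to0$, the other $U_i$ tend to $\gamma$ or $1-\gamma$, every $P_{ij}$ stays away from one, and $P_{13}\to\gamma$. Hence

$$g_{13}=2\ln(1/\lambda)+O(1),$$

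while every other score is at most $\ln(1/\lambda)+O(1)$. For small $\lambda$, Pairton selects $\{1,3\}$ and has efficiency at most $P_{13}\to\gamma$. The optimum tends to $1-\gamma$. Taking $\gamma$ small proves the claim.

**(b)** Fix the $W$ bosons to be $\{1,2\}$ and $\{3,4\}$. In one posterior, their $b$-jets are $(5,7)$ or $(6,8)$ with equal probability. In another, they are $(5,8)$ or $(6,7)$.

Every single top has the same probability under both posteriors, including after either or both $W$ bosons are revealed. All edge, self-loop, and triplet probabilities consequently agree. States of probability zero never occur in training and supply no information. A decoder returns the same assignment in both cases. The supports are disjoint, so its efficiency is zero in at least one case, while the optimum is $1/2$.

**(c)** Choose three of the ten partitions of six jets into two triplets. Each defines a $3\times3$ table of assignments, indexed by the $b$-jet in each triplet. Give all 27 entries probability $1/27$, and consider the resulting shortlist.

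One table contains at most two of the eight candidates. That table splits into three disjoint cyclic diagonals, so one diagonal contains no candidate. Move the table's entire probability onto this diagonal, giving each entry probability $1/9$.

All table totals, row sums, and column sums are unchanged. These are the triplet-pair and single-top probabilities, so the shortlist is unchanged too. The auxiliary $t\bar t$ mass target of Ref. [7] can be held fixed throughout. Every candidate now has probability at most $1/27$, while the optimum is $1/9$. ∎

### A Kinematic Example (Theorem 4)

Place all six jets at zero pseudo-rapidity:

- The untagged jets 1, 2, 3, 4 have energy $E=80.4/\sqrt2$ GeV and azimuths $0,\ \pi/2,\ -\pi/2,\ \pi$.
- The tagged jets 5, 6 have energy $E_b=73$ GeV and azimuths $-\pi/4,\ 3\pi/4$.

The event is balanced in momentum and passes the jet selection of Ref. [6]. Table III lists the six assignments with $\nu=0$. Each of the other 84 has unnormalised weight at most $\tau$.

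| Assignments | Dijet mass squared | Trijet mass squared | Weight of each |
|---|---|---|---|
| $(12;5)(34;6)$, $(12;6)(34;5)$ | $2E^2$ | $2E^2+4EE_b$ | 0.345 |
| $(13;6)(24;5)$ | $2E^2$ | $2E^2+(4+2\sqrt2)EE_b$ | 0.610 |
| $(13;5)(24;6)$ | $2E^2$ | $2E^2+(4-2\sqrt2)EE_b$ | $<10^{-4}$ |
| $(14;5)(23;6)$, $(14;6)(23;5)$ | $4E^2$ | $4E^2+4EE_b$ | $<10^{-4}$ |

*Table III. Weights from Eq. (10), rounded to three decimals. Both tops in each assignment have the same masses. The first two trijet masses are 151.87 and 186.56 GeV.*

Each jet pair is a $W$ boson in twelve assignments. The total weight of $\{1,2\}$, and likewise of $\{3,4\}$, exceeds $0.68$. That of $\{1,3\}$ or $\{2,4\}$ is below $0.611+10\tau<0.67$. Every other pair has weight below $0.07$.

Rotation by $\pi$ and reflection in the axis of the tagged jets together act transitively on the four untagged jets. Their $U_i$ are therefore equal. Before normalisation, this common value exceeds $1.29$, whereas the value for a tagged jet is at most $84\tau\le0.42$.

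Equation (C1) thus selects $\{1,2\}$ or $\{3,4\}$, with or without its last two terms. Any completion has weight below $0.346$, while the optimum has weight above $0.609$. Their ratio is below $0.57$.

All scores are continuous in the momenta, so the strict inequalities persist in a neighbourhood of this event. That neighbourhood has positive probability, and ideal Maxton is at least as good on every other event. ∎

### The General Lower Bound (Theorem 5)

Run the decoder on the uniform posterior $p_0$. Suppose it requests at most $N-2$ outputs and returns $y_0$. If its $i$th output has value $\alpha_i$, a strictly positive posterior $p$ gives the same value exactly when

$$\sum_{y\in E_i}p(y)\big(\phi_i(y)-\alpha_i\big)=0 .$$

There is a non-zero vector $h\in\mathbb R^N$ satisfying all these homogeneous equations and $\sum_yh(y)=0$, because they number at most $N-1$.

For small $t>0$, both $p_0+th$ and $p_0-th$ are strictly positive posteriors. By induction over the requests, the decoder receives the same outputs on both and returns $y_0$. Optimality in both cases requires $h(y_0)=\max h=\min h$. Together with $\sum h=0$, this forces $h=0$, a contradiction. ∎

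## Appendix D: Algorithm and Other Topologies

**Training.** For $k=3,2,1$:

1. For each event, take the visible state $S_{k-1}$ from its masking chain.
2. For each child compatible with the truth, run the frozen later steps. Assign label one if they return the true event.
3. Assign label zero in all other cases.
4. Fit step $k$ using Eq. (4), and freeze it.

**Inference.** Start at $\emptyset$, move to the highest-scoring child three times, and return the resulting assignment.

For a general topology, let $G$ be the group of allowed permutations of its $J$ parton slots. An assignment is a $G$-orbit of injective maps from slots to jets. Choose a uniformly random representative of the true orbit, and reveal its slots two at a time in a fixed order. The last step reveals the remaining one or two slots and passes to the orbit.

A partial map $s$ is compatible with an orbit if some representative extends it. By injectivity, the number of such representatives is then $|G_s|$, where $G_s$ is the subgroup fixing every revealed slot. Equation (2) therefore holds with $w(s)=|G_s|/|G|$ at intermediate levels and $w=1$ at the last.

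Appendix A uses only Eq. (2) and the fact that an assignment compatible with a child is compatible with its parent. Hence

$$\varepsilon^*-\varepsilon\le\sum_{k=1}^{\lceil J/2\rceil}\sqrt{2\Delta_k},$$

with at most $n^2$ scores per pass and no factor depending on the symmetry group.
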